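\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\I}{\mathbb{I}}

\begin{document}
\title{Nearly deterministic Tele-UNOT gate and contextual optimal quantum cloning with the least classical communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A modified teleportation protocol realizes \emph{contextually} the optimal cloning machine at the sender's site and the optimal Universal NOT gate at the receiver's. It succeeds with probability $3/4$ for one qubit, and with vanishing probability for many copies. Here the probability is raised to any value $1-\varepsilon$, with both fidelities \emph{exactly} optimal, for $N$ inputs, $N+K$ clones and $K$ flipped copies in any dimension $d$. With $n=\min(N,K)$, the new protocol sends $(d-1)\log_2[n\min(n,\ln\varepsilon^{-1})]+O(d\log d)$ bits. This cost is proved to be \emph{optimal} among all one-way protocols, whatever entanglement they use.
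\end{abstract}
\maketitle

A classical bit can be copied and negated at will. Neither operation is available for an unknown qubit: linearity excludes the first \cite{1} and complete positivity the second \cite{2}. The best allowed approximations are known \cite{2,3,7}. From $N$ copies of a state $\ket\phi$ of a $d$-level system, the universal optimal quantum cloning machine (UOQCM) produces $M=N+K$ clones. The optimal Universal NOT gate (U-NOT) produces $K$ approximate copies of the conjugate state $\ket{\bar\phi}$, which for a qubit is $\ket{\phi^\perp}$ up to a fixed rotation. The single-particle fidelities are
\begin{equation}
F_{CLON}=\frac{M+N(M+d-1)}{M(N+d)},\qquad F_{NOT}=\frac{N+1}{N+d}. \label{fid}
\end{equation}
Ricci, Sciarrino, Sias and De Martini \cite{4} obtained both processes at once, for $N=K=1$ and $d=2$, by replacing the Bell measurement of teleportation \cite{5} with a projection onto the symmetric subspace. In their \emph{Tele-UNOT} protocol Alice keeps the clones and Bob gets the flipped qubit, with probability $3/4$. The extension to $N$ qubits and $K$ singlets succeeds with probability $2^{-K}(M+1)/(N+1)$ \cite{6}. Recently the two processes were shown to be complementary channels for all $N$, $K$ and $d$ \cite{7}. Even with the best shared state, however, the projection succeeds only with probability
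\begin{equation}
q=\frac{d_M}{d_Nd_K},\qquad d_N=\binom{N+d-1}{d-1}, \label{q}
\end{equation}
which falls as $n^{1-d}$, where $n=\min(N,K)$.

A higher probability must be paid for with classical communication. Alice can run the cloner locally and teleport its ancilla, using $d_K^2$ messages. The related \emph{telecloning} protocols for qubits need four messages when $N=1$ \cite{8}. For general $N$ they use a measurement with continuous outcomes \cite{9} or are again probabilistic \cite{10}. General \emph{state splitting} methods \cite{11,12} need $\log_2(1/q)+O(\log\varepsilon^{-1})$ bits, and deliver the output only within an error $\varepsilon$. The accompanying max-information lower bound \cite{11} never exceeds $\log_2(1/q)$, so it does not say what a small error costs.

Here we determine that cost. Alice and Bob may share any finite-dimensional entangled state. Alice acts on her share and on the input, and sends one of $m$ messages, which selects Bob's operation. One message may announce a failure. Otherwise Alice must hold $M$ particles and Bob $K$, each set in its symmetric subspace, with the \emph{optimal} fidelities (\ref{fid}). Let $m(\varepsilon)$ be the least $m$ allowing a success probability $p\ge1-\varepsilon$, and put $\Lambda=\min(n,\ln\varepsilon^{-1})$. Our main result is that, for all $N,K\geq1$, $d\ge2$ and $0<\varepsilon\le\frac12$,
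\begin{equation}
\frac{1}{4[(d-1)!]^2}\left(\frac{n\Lambda}{64d^2}\right)^{d-1}\le m(\varepsilon)\le 1+\left(54d^2n\Lambda\right)^{d-1}. \label{main}
\end{equation}
Thus $\log_2m(\varepsilon)=(d-1)\log_2(n\Lambda)+O(d\log d)$, uniformly in $N$, $K$ and $\varepsilon$. For fixed $d$, the overhead $\log\varepsilon^{-1}$ of state splitting drops to order $\log\log\varepsilon^{-1}$ and then saturates, while the heralded output is exact. The lower bound also holds for approximate protocols.

Let us first recall the projective scheme \cite{4,6,7}. Let $\mathcal H_N$ be the symmetric space of $N$ particles, of dimension $d_N$, and write $\ket{\phi^N}=\ket\phi^{\otimes N}$. The identity on $\mathcal H_N$ is $d_N\int d\phi\,\ket{\phi^N}\bra{\phi^N}$. Transposes refer to the occupation number basis $\ket z$. The input $S$ lies in $\mathcal H_N$, and the parties share $\ket\Phi_{AB}=d_K^{-1/2}\sum_z\ket z\ket z$ in $\mathcal H_K\otimes\mathcal H_K$. The projector of $SA$ onto $\mathcal H_M$ is
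\[
P=d_M\int d\phi\,\ket{\phi^N}\bra{\phi^N}\otimes\ket{\phi^K}\bra{\phi^K},\qquad \Tr_AP=qd_K\I_S .
\]
Hence the projection succeeds with probability $q$ and realizes the isometry
\begin{equation}
V\ket\chi=q^{-1/2}(P\otimes\I_B)\ket\chi_S\ket\Phi_{AB}. \label{V}
\end{equation}
Alice's marginal is the UOQCM. Bob's is the U-NOT channel $\mathcal T_{NK}(X)=\mathcal M_{NK}(X)^T=\mathcal M_{NK}(X^T)$, where
\[
\mathcal M_{NK}(X)=d_N\int d\phi\,\bra{\phi^N}X\ket{\phi^N}\,\ket{\phi^K}\bra{\phi^K}.
\]
As we shall see at the end, \emph{any} heralded process attaining both fidelities (\ref{fid}) acts as $V$, with a probability independent of the input. The task is therefore to implement $V$.

We now modify the scheme so that Alice can symmetrize in several different ways, each of which Bob can undo. The shared state becomes $\sum_x\sqrt{\sigma_x}\ket x\ket x$ in $\mathcal H'\otimes\mathcal H'$, with marginal $\sigma>0$. For each successful message $j$ choose an isometry $W_j:\mathcal H_K\otimes\mathcal J\to\mathcal H'$ and an operator $\tau_j\ge0$ on an auxiliary space $\mathcal J$. As in probabilistic port-based teleportation \cite{13}, everything rests on one operator inequality:
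\begin{equation}
\sum_jW_j(P\otimes\tau_j)W_j^\dagger\le qd_K\,\I_S\otimes\sigma . \label{cond}
\end{equation}
If it holds, the operators $Q_j=(qd_K)^{-1/2}(P\otimes\sqrt{\tau_j})W_j^\dagger\sigma^{-1/2}$ satisfy $\sum_jQ_j^\dagger Q_j\le\I$. Together with a failure outcome they define Alice's measurement. Since $(W_j^\dagger\otimes\I)\sum_x\ket x\ket x=(\I\otimes\bar W_j)\sum_{z,k}\ket{z,k}\ket{z,k}$, Bob has only to invert the isometry $\bar W_j$. The resulting state is $V\ket\chi\otimes\sum_k\sqrt{\tau_j}\ket k\otimes\ket k$. Thus $V$ is realized exactly, with probability $p=\sum_j\Tr\tau_j$.

To satisfy (\ref{cond}) with few terms, we shall replace $P$ by a larger operator that involves few particles of $A$. Let $a_i$ be the mode operators and $E_{ik}=a_i^\dagger a_k$. An operator has \emph{degree at most} $L$ on $\mathcal H_K$ if it is a combination of products of at most $L$ of the $E_{ik}$. The coefficients may be operators on another system. We use the standard decomposition of the operators on $\mathcal H_K$ into inequivalent irreducible representations $\mathcal V_0,\dots,\mathcal V_K$ of $SU(d)$. The space $\mathcal V_\ell$ has highest weight vector $E_{1d}^\ell$, and we call its dimension $v_\ell$. For $L\le K$ the operators of degree at most $L$ form $\mathcal V_0\oplus\dots\oplus\mathcal V_L$, of dimension $d_L^2$.

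For $\ell\le N$ one has $\bra{\phi^N}E_{1d}^\ell\ket{\phi^N}=(\bar\phi_1\phi_d)^\ell N!/(N-\ell)!$. Inserting the identity of $\mathcal H_{N+\ell}$ between $a_d^\ell$ and $a_1^{\dagger\ell}$ gives, for every $\ell$,
\[
d_N\int d\phi\,(\bar\phi_1\phi_d)^\ell\ket{\phi^N}\bra{\phi^N}=\frac{(N+d-1)!}{(N+\ell+d-1)!}E_{1d}^\ell .
\]
By Schur's lemma the round trip $\mathcal D=\mathcal T_{NK}\mathcal T_{KN}=\mathcal M_{NK}\mathcal M_{KN}$ therefore multiplies $\mathcal V_\ell$ by $\eta_\ell(N)\eta_\ell(K)$, where
\begin{equation}
\eta_\ell(N)=\prod_{i=0}^{\ell-1}\frac{N-i}{N+d+i}=\prod_{k>N}\left[1-\frac{\ell(\ell+d-1)}{k(k+d-1)}\right]. \label{eta}
\end{equation}
These are the familiar eigenvalues of the Berezin transform \cite{14}. The second form holds because $\eta_\ell(k-1)$ equals $\eta_\ell(k)$ times the bracket, and $\eta_\ell(k)\to1$ as $k\to\infty$.

Write $P=\sum_\ell P_\ell$, where $P_\ell$ has its $A$ part in $\mathcal V_\ell$. The $P_\ell$ are Hermitian, $SU(d)$ invariant, and orthogonal in the trace inner product. The map $X\mapsto\Tr_S[P(X\otimes\I)]$ equals $(d_M/d_N)\mathcal M_{NK}$, and its adjoint is $(d_M/d_K)\mathcal M_{KN}$. Taking the trace of their product over $\mathcal V_\ell$ we get
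\begin{equation}
w_\ell\equiv\frac{\Tr P_\ell^2}{d_M}=q\,v_\ell\,\eta_\ell(N)\eta_\ell(K),\qquad\sum_\ell w_\ell=1 . \label{w}
\end{equation}
In particular $P$ has degree at most $n$.

Now truncate at $\ell=r$, setting $P'=\sum_{\ell\le r}P_\ell$ and $w=\sum_{\ell\le r}w_\ell$. Since $\mathcal H_M$ occurs only once in $\mathcal H_N\otimes\mathcal H_K$, the operator $P'$ acts on it as a scalar, namely $\Tr(PP')/d_M=w$. It follows that $G=(P'/w)^2$ equals $1$ on $\mathcal H_M$ and is positive on its complement. Moreover $\Tr G=d_M/w$, and $\Tr_AG$ is invariant. Therefore
\begin{equation}
G\ge P,\qquad \Tr_AG=\frac{qd_K}{w}\,\I_S,\qquad G\ \text{has degree at most}\ L=2r. \label{G}
\end{equation}
This is an operator form of the extremal property of the Christoffel kernel \cite{15}. When $2r\ge n$ we take instead $G=P$, $L=n$ and $w=1$. In both cases $L=\min(2r,n)$.

The loss $1-w$ has a Gaussian tail. By (\ref{eta}), for $\ell\le n$,
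\[
\frac{\eta_\ell(n)}{\eta_\ell(2n)}=\prod_{i=0}^{\ell-1}\left[1-\frac{n(2i+d)}{(n+d+i)(2n-i)}\right]\le e^{-\ell^2/(4n+2d)} .
\]
Let $q'$ be the value of (\ref{q}) when the smaller of $N,K$ is doubled, so that $q/q'\le d_{2n}/d_n\le2^{d-1}$. The sum rule (\ref{w}) for the doubled problem then gives
\begin{equation}
1-w\le2^{d-1}e^{-(r+1)^2/(4n+2d)} . \label{tail}
\end{equation}
For qubits $v_\ell=2\ell+1$, and the sum telescopes through the identity $(N+\ell+1)(K+\ell+1)-(N-\ell)(K-\ell)=(2\ell+1)(M+1)$. For $r\le n$ we find
\begin{equation}
\varepsilon_r\equiv\sum_{\ell>r}w_\ell=\prod_{i=0}^{r}\frac{(N-i)(K-i)}{(N+i+1)(K+i+1)}\le\exp\left[-\frac{(r+1)^2}{N+\frac12}-\frac{(r+1)^2}{K+\frac12}\right], \label{qubit}
\end{equation}
where we used $(1-x)/(1+x)\le e^{-2x}$. The case $r=0$, $N=K=1$ is the failure probability $1/4$ of Ref.~\cite{4}.

It remains to average $G$ to a multiple of the identity. For polarization qubits wave plates suffice. Keep the state $\ket\Phi$, drop $\mathcal J$, and let the $W_j$ be collective rotations, as in Ref.~\cite{9}. Take the first and third Euler angles among the multiples of $2\pi/(L+1)$. Take the cosine of the second among the $\lfloor L/2\rfloor+1$ Gauss--Legendre nodes, as is done for finite estimation measurements \cite{16}. Call $c_j$ the normalized product weights. On $\mathcal V_\ell$, with $1\le\ell\le L$, the two phase averages leave only the Legendre polynomial of order $\ell$, which the quadrature cancels. Hence $\sum_jc_jW_jGW_j^\dagger=(q/w)\I$, and (\ref{cond}) holds with $\tau_j=wc_j$.

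In this way $(2r+1)^2(r+1)$ successful messages give $p\geq1-\varepsilon_r$, and $(n+1)^2(\lfloor n/2\rfloor+1)$ give a \emph{deterministic} protocol. The Schmidt rank $K+1$ of the shared state is the least possible, because Bob's output has full rank.

The optimal protocol, valid for any $d$, uses more entanglement and fewer messages. Its corrections have two stages. The first consists of the $(L+1)^{d-1}$ phase shifts $Z_\theta=\exp(i\sum_{k<d}\theta_kE_{kk})$, each $\theta_k$ being a multiple of $2\pi/(L+1)$. Since $G$ changes each occupation number of $A$ by at most $L$, the average of $Z_\theta GZ_\theta^\dagger$ is $\sum_zg(z)\otimes\ket z\bra z$. Here $g(z)=\bra zG\ket z\ge0$ is an operator on $S$. It is a polynomial of degree at most $L$ in the $d-1$ independent occupation numbers.

The second stage averages $g(z)$ over $z$ with only $s=d_L$ messages. Consider the probability distributions of $z$ that agree with the uniform one on all polynomials of degree at most $L$. They form a polytope defined by $s$ linear equations, so each vertex is supported on at most $s$ points. By Carath\'eodory's theorem the uniform distribution is a mixture $\sum_{u=1}^t\mu_u\nu_u(z)$ of $t\le d_K$ vertices, with $\mu_u>0$. List the points of $\nu_u$ as $z_{u,h}$, with weights $\nu_{u,h}$ and $h\in\mathbb Z_s$, padding with zero weights if necessary. Then for every $u$
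\begin{equation}
\sum_h\nu_{u,h}\,g(z_{u,h})=d_K^{-1}\Tr_AG . \label{quad}
\end{equation}
The shared state will select the rule $u$, and the message its node $h$.

The difficulty is that the label $u$ stays with Bob and is correlated with $z$, which would destroy the coherence of (\ref{V}). We erase this correlation with the \emph{embezzling} state of van Dam and Hayden \cite{17}, also used for state splitting in Ref.~\cite{11}. We need it in a one-sided form, so that its imperfection becomes a heralded failure. Let $H_J=\sum_{c=1}^J1/c$, with $J>t$, and choose
\[
x=(u,y,c),\qquad y\in\mathbb Z_s,\quad 1\le c\le J,\qquad \sigma_x=\frac{\mu_u}{s\,c\,H_J}.
\]
For the message $h$, assign to $x$ the node $z_h(x)=z_{u,h+y}$ and the weight $\omega_h(x)=\sigma_x\nu_{u,h+y}$.

Fix $h$ and $z$. Each rule containing $z$ reaches it for exactly one $y$. So the nonzero weights with node $z$ are $b_u/(c\,s\,d_KH_J)$, where $b_u=d_K\mu_u\nu_u(z)$ and $\sum_ub_u=1$. For $1\le k\le J-t$, the number of pairs $(u,c)$ with $b_u/c\ge1/(k+t)$ is $\sum_u\lfloor b_u(k+t)\rfloor\ge k$. Hence the label $x$ carrying the $k$-th largest weight obeys
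\begin{equation}
s\,d_K\,\omega_h(x)\ge\frac1{(k+t)H_J}. \label{emb}
\end{equation}
Define $W_h\ket{z,k}=\ket x$ by this label, breaking ties arbitrarily. This is an isometry, since different nodes have different labels. Let $\tau$ be diagonal, with the right side of (\ref{emb}) as its $k$-th entry. Note that $\tau$ does not depend on $z$.

There are $m_0=d_L(L+1)^{d-1}$ corrections $W_j=W_hZ_\theta$. Using $g\ge0$, then (\ref{emb}) and (\ref{quad}), we obtain
\[
\frac1{m_0}\sum_jW_j(G\otimes\tau)W_j^\dagger\le d_K\sum_{x,h}\omega_h(x)\,g(z_h(x))\otimes\ket x\bra x=\Tr_AG\otimes\sigma .
\]
By (\ref{G}), condition (\ref{cond}) holds with $\tau_j=w\tau/m_0$. The protocol thus achieves
\begin{equation}
m=1+d_L(L+1)^{d-1},\qquad p=w\left(1-H_t/H_J\right). \label{ach}
\end{equation}

Choose $J=\lceil e^{2H_t/\varepsilon}\rceil$ and $r+1=\lceil\sqrt{(4n+2d)\ln(2^d/\varepsilon)}\,\rceil$. Each factor of $p$ is then at least $1-\varepsilon/2$, the first by (\ref{tail}). Moreover $d_L\le(L+1)^{d-1}$ and
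\[
(L+1)^2\le\min\left\{(n+1)^2,\ 9(4n+2d)\ln(2^d/\varepsilon)\right\}\le54d^2n\Lambda .
\]
This proves the upper bound in (\ref{main}). The shared state has Schmidt rank $tsJ$, so it holds $O(\varepsilon^{-1}\log d_K)$ ebits.

As an example take $N=K=100$ qubits. The projective scheme succeeds with $q\simeq0.02$, and teleporting the ancilla takes $10201$ messages. By (\ref{qubit}) and (\ref{ach}) with $r=15$ and large $J$, $962$ messages give $p>0.99$. For $N=2$ qubits and any $K$, ten messages bring $p$ arbitrarily close to one.

We turn to the lower bound, under a weaker hypothesis. We assume only that the overall output has squared fidelity at least $1-\varepsilon$ with that of $V$, for every input, possibly entangled with a reference $R$. A heralded protocol with $p\ge1-\varepsilon$ has this property.

A first bound follows by the usual no-signalling argument. For a maximally entangled input the ideal state of $RB$ is $P/d_M$, so the fidelity is at most the expectation of $P$ on $RB$. Let $\sigma$ again be Bob's initial state. The unnormalized state of $R$ and Bob for each message is at most $\I_R/d_N\otimes\sigma$. Since $\Tr_RP=qd_N\I_B$, each message contributes at most $q$, whatever Bob does. Hence
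\begin{equation}
m\ge\frac{1-\varepsilon}q,\qquad \frac1q=\prod_{i=1}^{d-1}\frac{(N+i)(K+i)}{i(M+i)}\ge\frac{(n/2)^{d-1}}{(d-1)!}. \label{first}
\end{equation}
The same argument gives $p\le q$ whenever there is only one successful message.

To go further we show that an accurate protocol also transmits states much sharper than any output of the U-NOT. Related reductions appear in Refs.~\cite{18}. Purify the shared state on Alice's side, and include Bob's ancillas in $\sigma$. The protocol is then an isometry $Y=UY_0$. Here $Y_0$ appends the shared state and applies Alice's operation, while $U=\sum_j\ket j\bra j\otimes U_j$ applies Bob's unitaries. Let $E$ collect all discarded systems, including the message register.

The fidelity for a purified input $\rho$ is $\|\xi(\rho)\|^2$, where $\xi(\rho)=\Tr_S(\rho V^\dagger Y)$ is a vector of $E$. These vectors form a compact convex set. Let $e$ be the unit vector pointing to its element of least norm. Then $\operatorname{Re}\langle e|\xi(\rho)\rangle\ge\sqrt{1-\varepsilon}$ for all $\rho$, and so $\|Y-V\otimes e\|\le\sqrt{2\varepsilon}$. This is a case of the continuity of dilations \cite{19}.

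Now compare Bob's marginals under $Y_0$ and under $U^\dagger(V\otimes e)$. The first is $\sigma$ for every input. Therefore, for \emph{any} Hermitian operator $X$ on $RS$, positive or not,
\begin{equation}
\Big\|\sum_jU_j^\dagger\big[\mathcal T_{NK}(X)\otimes\tau_j\big]U_j-\Tr_SX\otimes\sigma\Big\|_1\le2\sqrt{2\varepsilon}\,\|X\|_1 . \label{hide}
\end{equation}
Here $\tau_j$ is Bob's marginal of the $j$-th component of $e$, so that $\sum_j\Tr\tau_j=1$. All maps act trivially on $R$.

Let $\rho$ be a state of $RB$ of degree at most $n$ on $B$. Suppose that it is supported in a projector $\Pi$ such that $\Tr[\Pi(\rho_R\otimes\sigma')]=1/\lambda$ for every state $\sigma'$ of $B$. The operator $X=\mathcal T_{KN}\mathcal D^{-1}\rho$ is well defined, and satisfies $\mathcal T_{NK}(X)=\rho$, $\Tr_SX=\rho_R$ and $\|X\|_1\le\|\mathcal D^{-1}\rho\|_1$. For this $X$ both terms on the left of (\ref{hide}) are states.

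To distinguish them put $\Pi_j=U_j^\dagger(\Pi\otimes\I)U_j$, $\Theta=\sum_j\Pi_j$ and $T=\Theta(\Theta+\gamma)^{-1}$, with $\gamma>0$. Clearly $0\le T\le\I$ and $T\le\Theta/\gamma$. Since inversion reverses the operator order, also $T\ge\Pi_j/(1+\gamma)$ for every $j$. The test $T$ thus accepts the first state with probability at least $1/(1+\gamma)$, and the second with probability at most $m/(\gamma\lambda)$. We conclude that
\begin{equation}
\frac1{1+\gamma}-\frac m{\gamma\lambda}\le\sqrt{2\varepsilon}\,\|\mathcal D^{-1}\rho\|_1 . \label{test}
\end{equation}

Our choice of $\rho$ follows the idea of the counting bound for spherical designs \cite{20}. Take an integer $0\le r\le n/(3d)$. Let $O_\alpha$ be an orthonormal basis of the $\lambda=d_r^2$ operators of degree at most $r$ on $\mathcal H_K$, and set
\[
\Pi=\frac{d_K}\lambda\sum_{\alpha,\beta}\ket\alpha\bra\beta_R\otimes O_\alpha O_\beta^\dagger,\qquad\rho=\Pi/d_K .
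\]
Schur's lemma gives $\sum_\alpha O_\alpha^\dagger O_\alpha=\sum_\alpha O_\alpha O_\alpha^\dagger=(\lambda/d_K)\I$. Hence $\Pi$ is a projector, $\Tr_R\Pi=\I$ and $\rho_R=\I/\lambda$, as required. The degree of $\rho$ is at most $2r$.

We bound $\mathcal D^{-1}$ through the Casimir map $\Delta=\frac12\sum_{i,k}[E_{ik},[E_{ki},\,\cdot\,]]$, whose eigenvalue on $\mathcal V_\ell$ is $\ell(\ell+d-1)$. It is a sum of double commutators $[C,[C,\,\cdot\,]]$ of total weight at most $d^2$. Indeed $C=E_{ii}$ enters with weight $\frac12$, and the Hermitian real and imaginary parts of each $E_{ik}$, $i<k$, enter with weight $1$.

The one-particle eigenvalues of each such $C$ differ by $0$, $\frac12$ or $1$. So if $O$ has degree at most $2r$, then $e^{i\theta C}Oe^{-i\theta C}$ is a trigonometric polynomial with frequencies at most $2r$ and constant trace norm. Bernstein's inequality \cite{21} states that $\max|f'|\le2r\max|f|$ for a scalar polynomial of this kind. Applied to $f=\Tr(O'e^{i\theta C}Oe^{-i\theta C})$ with $\|O'\|\le1$, it yields $\|[C,O]\|_1\le2r\|O\|_1$. On operators of degree at most $2r$, the map $\Delta$ therefore increases the trace norm by a factor of at most $4d^2r^2\le n^2/2$.

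By (\ref{eta}), $\mathcal D^{-1}$ is the product of the factors $[1-\Delta/(k(k+d-1))]^{-1}$ over $k>N$ and over $k>K$. Expand each in a geometric series. Using $(1-x)^{-1}\le e^{2x}$ for $0\le x\le\frac12$, and $\sum_{k>n}1/(k(k+1))<1/n$, we get
\begin{equation}
\|\mathcal D^{-1}\rho\|_1\le e^{16d^2r^2/n}. \label{inv}
\end{equation}

For $\varepsilon\le2^{-10}$ take $r=\lfloor\sqrt{n\Lambda}/(8d)\rfloor$ and $\gamma=1$. The right side of (\ref{test}) is at most $\sqrt2\,\varepsilon^{1/4}\le\frac14$, so $m\ge d_r^2/4$. Since $d_r\ge(r+1)^{d-1}/(d-1)!$, the lower bound in (\ref{main}) follows. For $2^{-10}<\varepsilon\le\frac12$ one has $\Lambda<7$, and it follows from (\ref{first}). This completes the proof of (\ref{main}). Note that classical rejection sampling with acceptance probability $q$ needs only about $q^{-1}\ln\varepsilon^{-1}$ trials. Here the order is $q^{-1}(\ln\varepsilon^{-1})^{d-1}$ as long as $\varepsilon\ge e^{-n}$, which is larger for $d\ge3$.

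Equation (\ref{test}) also gives an exact value. Taking $\gamma$ large shows that $\varepsilon$ cannot approach zero unless $m\ge\lambda$. When $K\le N$ every operator on $\mathcal H_K$ has degree at most $n$, so we may choose $\rho=\Pi=\ket\Phi\bra\Phi$ and $\lambda=d_K^2$. Thus for $K\le N$ a deterministic protocol needs \emph{exactly} $d_K^2$ messages, as many as teleportation.

For the task of Ref.~\cite{4}, then, $3/4$ is the best probability with one bit, and certainty needs two bits. Three messages already give $4/5$. To see this, let $\mathcal H'$ consist of two qubits, let $W_j$ select the $j$-th, and take $\tau_j=\I/5$. Let $\sigma$ equal $4/15$ on their triplet and $1/5$ on their singlet. The sum of the two projectors $P$ is block diagonal, at most $2$ on the triplet and equal to $3/2$ on the singlet, so (\ref{cond}) holds.

Finally we verify that the fidelities (\ref{fid}) force the map $V$. This is a heralded, joint version of the uniqueness results of Refs.~\cite{3,7}. Let $Q:\mathcal H_N\to\mathcal H_M\otimes\mathcal H_K$ run over the Kraus operators of the successful branch. Define $\mathcal E(Q)=\sum_ia_iQa_i^\dagger$, where the left factor acts on the clones. From $d_N\int d\phi\,\phi_k\bar\phi_i\ket{\phi^N}\bra{\phi^N}=a_ka_i^\dagger/(N+d)$, the clone fidelity averaged over successful runs is
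\[
\frac{\sum_Q\left(M\|Q\|_2^2+\|\mathcal E(Q)\|_2^2\right)}{M(N+d)\sum_Q\|Q\|_2^2}.
\]
The commutation relations give $\mathcal E\mathcal E^\dagger=\mathcal E^\dagger\mathcal E+N+M+d$, and $\mathcal E=0$ when $N=0$. By induction on $N$ at fixed $K$, the largest eigenvalue of $\mathcal E^\dagger\mathcal E$ is $\sum_{i=0}^{N-1}(K+2i+d)=N(M+d-1)$, and its eigenspace is the range of $\mathcal E^{\dagger N}$. That range consists of the maps $\ket\chi\mapsto(P\otimes\I_B)\ket\chi\ket\zeta_{AB}$. So $F_{CLON}$ is attained exactly when each $Q$ equals $(\I\otimes D)V$, for some operator $D$ of Bob.

The Choi operator of Bob's map is then proportional to $\Omega=\sum_D(\I\otimes D)P(\I\otimes D)^\dagger$. His mean fidelity is $(d_N/d_{N+1})\Tr(\Omega P^{(N+1)})/\Tr\Omega$, where $P^{(N+1)}$ symmetrizes the $N$ reference particles with one of his. Since $d_N/d_{N+1}=F_{NOT}$, optimality makes every vector $\ket{\phi^N}\otimes D\ket{\phi^K}$ fully symmetric. Each $\ket{\phi^K}$ is thus an eigenvector of $D$. The eigenvalue is continuous in $\phi$ and takes finitely many values, so it is constant. Hence every $Q$ is a multiple of $V$, as claimed.

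In conclusion, the UOQCM and the Tele-UNOT gate can be realized contextually, with exactly optimal fidelities and a probability as close to one as desired, for any number of copies in any dimension. The classical communication required has been determined up to an additive term that depends on $d$ alone. The results are theoretical, and we do not give a linear optical circuit for Alice's measurement. For $K>N$ the cost of a strictly deterministic protocol remains open: for qubits the bounds above place it between $(\lfloor N/2\rfloor+1)^2$ and $(N+1)^2(\lfloor N/2\rfloor+1)$ messages, the lower one by (\ref{test}) with $\varepsilon=0$ and $r=\lfloor N/2\rfloor$.

\begin{thebibliography}{99}
\bibitem{1} W. K. Wootters and W. H. Zurek, Nature \textbf{299}, 802 (1982).
\bibitem{2} V. Bu\v{z}ek, M. Hillery, and R. F. Werner, Phys. Rev. A \textbf{60}, R2626 (1999).
\bibitem{3} N. Gisin and S. Massar, Phys. Rev. Lett. \textbf{79}, 2153 (1997); R. F. Werner, Phys. Rev. A \textbf{58}, 1827 (1998); M. Keyl and R. F. Werner, J. Math. Phys. \textbf{40}, 3283 (1999).
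\bibitem{7} V. Brzi\'c, D. Grinko, M. Studzi\'nski, and M. T. Quintino, arXiv:2603.23628.
\bibitem{4} M. Ricci, F. Sciarrino, C. Sias, and F. De Martini, arXiv:quant-ph/0310021; Phys. Rev. Lett. \textbf{92}, 047901 (2004).
\bibitem{5} C. H. Bennett \emph{et al.}, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{6} F. Sciarrino, C. Sias, M. Ricci, and F. De Martini, arXiv:quant-ph/0407176.
\bibitem{8} M. Murao, D. Jonathan, M. B. Plenio, and V. Vedral, Phys. Rev. A \textbf{59}, 156 (1999).
\bibitem{9} W. D\"ur and J. I. Cirac, J. Mod. Opt. \textbf{47}, 247 (2000).
\bibitem{10} A. G. Hawkins, H. McAleese, and H. Kwon, arXiv:2608.18223.
\bibitem{11} M. Berta, M. Christandl, and R. Renner, Commun. Math. Phys. \textbf{306}, 579 (2011).
\bibitem{12} A. Anshu, V. K. Devabathini, and R. Jain, Phys. Rev. Lett. \textbf{119}, 120506 (2017); G. Gour, arXiv:2502.06526.
\bibitem{13} S. Ishizaka and T. Hiroshima, Phys. Rev. A \textbf{79}, 042306 (2009).
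\bibitem{14} F. A. Berezin, Commun. Math. Phys. \textbf{40}, 153 (1975).
\bibitem{15} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (American Mathematical Society, 1939), Chap.~III.
\bibitem{16} R. Derka, V. Bu\v{z}ek, and A. K. Ekert, Phys. Rev. Lett. \textbf{80}, 1571 (1998); S. Iblisdir and J. Roland, arXiv:quant-ph/0410237; A. Hayashi, T. Hashimoto, and M. Horibe, arXiv:quant-ph/0410207.
\bibitem{17} W. van Dam and P. Hayden, Phys. Rev. A \textbf{67}, 060302 (2003).
\bibitem{18} D. W. Leung and P. W. Shor, Phys. Rev. Lett. \textbf{90}, 127905 (2003); A. Anshu, A. Garg, A. Harrow, and P. Yao, arXiv:1605.04601.
\bibitem{19} D. Kretschmann, D. Schlingemann, and R. F. Werner, IEEE Trans. Inf. Theory \textbf{54}, 1708 (2008).
\bibitem{20} P. Delsarte, J. M. Goethals, and J. J. Seidel, Geom. Dedicata \textbf{6}, 363 (1977).
\bibitem{21} A. Zygmund, \emph{Trigonometric Series} (Cambridge University Press, 1959), Vol.~II, Chap.~X.
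\end{thebibliography}
\end{document}
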